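# Counting and Sampling Shortest Reversal Scenarios is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signed permutation can be sorted by a minimum number of reversals in polynomial time. We determine the complexity of counting and sampling the shortest sorting sequences. Exact counting is #P-complete, approximation within a factor $\exp(n^{1-\varepsilon})$ is NP-hard, and almost uniform sampling in polynomial time is impossible unless NP = RP. This confirms one conjecture of Miklós and Smith and, unless NP = RP, refutes another. The proofs use the interplay of pivot and loop complementation to encode long walks on the feasible sets of a circle graph as shortest sequences of reversals.

## 1. Introduction

Sorting by reversals is a basic model of genome rearrangement. The gene order of a chromosome is written as a signed permutation, and a mutation reverses a segment of it. Hannenhalli and Pevzner [11] showed that a shortest sequence of reversals between two gene orders, called a *scenario*, can be found in polynomial time. There are usually many scenarios, and conclusions drawn from a single one may be biased. Hence one would like to count them, or to draw one uniformly at random.

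The possible first steps of a scenario can be listed efficiently [16], and the set of all scenarios can be explored in exponential time [3]. A Markov chain used for sampling was shown to mix slowly in [13], and the pressing game conjecture [2] was proposed as a first step towards a better chain. Miklós and Smith [14] conjectured that counting scenarios is #P-complete, and also that it admits a fully polynomial randomized approximation scheme (FPRAS). Cooper and Davis [7] raised the corresponding counting problem for graphs. The closest results known to us concern other rearrangement models: there is an FPRAS for double cut-and-join scenarios [15], and counting single cut-and-join scenarios is #P-complete [1].

Reversals correspond to pivots on looped vertices of a circle graph, see [4, 7, 11]. Brijder and Hoogeboom [5] showed that loop complementation, like pivot, acts linearly on the principal minors of a graph, and that at each vertex the two operations generate the group $S_3$. In particular, loops allow a pivot on an edge to be carried out by pivots on single vertices. At first sight this does not help with scenarios, in which each vertex is used only once and loop complementation is not an available move.

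We use the linear action of loop complementation to remove both restrictions. It shows that twin vertices act as repeated pivots on one vertex, so that scenarios can encode walks on feasible sets (Theorem 7), while a looped pendant vertex supplies loop complementation as a move. Long walks concentrate where they have the most freedom, and we show that finding such a place is NP-hard. This rules out approximate counting and sampling (Theorem 14). A finer analysis of long walks shows that exact counting is #P-complete (Theorem 18).

Several ingredients are borrowed. Section 3 is a special case of the known correspondence between reversals and 4-regular graphs [4]. Disjoint paths were used to prove hardness for vertex-minors of circle graphs by Dahlberg, Helsen and Wehner [8]. Inflating a count until it reveals the answer to an NP-hard problem is a standard method, see [12], and so are polynomial interpolation and Richardson extrapolation, which we use in Section 7.

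## 2. Notation and Terminology

A *signed permutation* of length $n$ is an ordering of $1,\dots,n$ with a sign on each entry. A *reversal* reverses a nonempty segment and changes the signs in it. A *scenario* of $\sigma$ is a shortest sequence of reversals that turns $\sigma$ into $(+1,\dots,+n)$. The number of scenarios is denoted by $\mathrm{sc}(\sigma)$.

Graphs may have loops but no parallel edges, and a graph without loops is *simple*. We identify a graph $G$ on $V$ with its adjacency matrix over $\mathbb F_2$. All determinants and nullities are taken over this field. For $Y\subseteq V$, $G[Y]$ is the principal submatrix on $Y$, and $Y$ is *feasible* if $\det G[Y]=1$. The empty set is feasible. In a simple graph all feasible sets have even size.

For feasible $Y$, the *pivot* $G*Y$ is given by
$$
G=\begin{pmatrix}A&B\\B^T&D\end{pmatrix},\qquad
G*Y=\begin{pmatrix}A^{-1}&A^{-1}B\\B^TA^{-1}&D+B^TA^{-1}B\end{pmatrix},
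$$
where $A=G[Y]$. The last block is a Schur complement. Hence, for $Z$ disjoint from $Y$,
$$
\operatorname{nullity}\,(G*Y)[Z]=\operatorname{nullity}\,G[Y\cup Z]. \tag{1}
$$

The *loop complementation* $G+X$ adds $1$ to the diagonal entries indexed by $X$. Clearly $(G+X)*Y=(G*Y)+X$ when $X\cap Y=\varnothing$. Its effect on determinants is as follows.

**Proposition 1** ([5, Theorems 7 and 8]). *For a graph $G$ and $X,Y\subseteq V$,*
$$\det (G+X)[Y]=\sum_{Y\setminus X\subseteq Z\subseteq Y}\det G[Z].$$

A *pressing sequence* of $G$ is an ordering of $V$ in which every initial segment is feasible. For nonsingular $G$ these are the successful pressing sequences of [7].

A *circle graph* is given by a word in which each vertex occurs twice, together with an arbitrary set of loops. Distinct vertices $u$ and $v$ are adjacent iff their occurrences alternate.

We use #P-completeness with respect to polynomial-time Turing reductions. The constants in $O(\cdot)$ are absolute.

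## 3. Reversals and Pressing Sequences

Let $C$ be an Euler tour of a connected 4-regular multigraph on $V$, and orient the edges along $C$. The order in which $C$ visits the vertices defines a simple circle graph $H$. The four half-edges at a vertex can be paired in three ways, called *transitions*:

1. the pairing used by $C$;
2. the other pairing of incoming with outgoing half-edges;
3. the pairing that joins the two incoming half-edges.

For $X,Y\subseteq V$, let $C(X,Y)$ be the partition of the edges into circuits (closed trails) that uses the first transition outside $Y$, the second on $Y\setminus X$, and the third on $Y\cap X$. We need the following extension of a formula of Cohn and Lempel [6].

**Proposition 2** ([17]). *The number of circuits of $C(X,Y)$ is $1+\operatorname{nullity}\,(H+X)[Y]$.*

**Lemma 3.** *Let $G$ be a circle graph with $m\ge1$ vertices that has a pressing sequence. In polynomial time one can construct a signed permutation of length $2m-1$ whose scenarios are in bijection with the pressing sequences of $G$. The bijection is computable in polynomial time.*

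*Proof.* Let $w_1\cdots w_{2m}$ be the word of $G$ and $X$ its set of looped vertices. Form a 4-regular multigraph with an edge $x_i$ from $w_i$ to $w_{i+1}$ for $1\le i<2m$, and an edge $x_0$ from $w_{2m}$ to $w_1$. Let $C$ be the tour $x_0x_1\cdots x_{2m-1}$.

Any Euler tour, read from $x_0$ in its forward direction, is a signed ordering of $x_1,\dots,x_{2m-1}$. Such an ordering is determined by its $2m$ *adjacencies*, the pairs of half-edges that meet between consecutive edges (including $x_0$). By Proposition 2, $C(X,Y)$ is an Euler tour iff $Y$ is feasible in $G$. In particular, $C(X,V)$ is one. Rename and reorient the edges so that it reads $(+1,\dots,+(2m-1))$, and let $\sigma$ be the resulting reading of $C$.

None of the $2m$ adjacencies of $C$ occurs in the target $C(X,V)$. A reversal replaces two adjacencies by two new ones, each containing one half-edge from each of the old ones. So at least $m$ reversals are needed. If exactly $m$ are used, each replaces two adjacencies of $C$ by two of the target. Every adjacency of either tour lies at a single vertex, so such a reversal changes the transition at one vertex into its target transition. Hence a sorting sequence of length $m$ gives an ordering of $V$ whose initial segments are feasible.

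Conversely, let $Y$ and $Y\cup\{v\}$ be feasible, with $v\notin Y$. Of the two ways to change the transition of the tour $C(X,Y)$ at $v$, one splits the tour and the other is a reversal. So $C(X,Y\cup\{v\})$ arises from $C(X,Y)$ by a unique reversal. As $G$ has a pressing sequence, the scenarios have length $m$, and the lemma follows. ∎

**Example 4.** The word $bfbafa$, with all vertices looped, gives the path $a,f,b$. Its only infeasible sets are $\{a,f\}$ and $\{b,f\}$, so its pressing sequences are $abf$ and $baf$. The construction gives $\sigma=(4,-1,-3,-5,2)$, and $baf$ is the scenario
$$(4,-1,-3,-5,2)\to(1,-4,-3,-5,2)\to(1,-4,-3,-2,5)\to(1,2,3,4,5).$$

## 4. Loop Complementation and Walks

In this section we show that pressing sequences can simulate both loop complementation and repeated pivots. We start with the former.

**Lemma 5.** *Let $p$ be a looped vertex of $G$ whose only other neighbour is $v$. If $p\notin Y$, then $\det G[Y\cup\{p\}]=\det(G+\{v\})[Y]$.*

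*Proof.* We have $(G*\{p\})[Y]=(G+\{v\})[Y]$. Now apply (1). ∎

Such a vertex $p$ is added to a circle graph by replacing one occurrence of $v$ by $pvp$.

**Definition 6.** The *odd set* of a word over $V$ is the set of letters that occur in it an odd number of times. Let $\mu$ assign a positive integer to each vertex of $G$. A *$\mu$-walk* is a word with $\mu(v)$ occurrences of each $v$ in which the odd set of every prefix is feasible.

**Theorem 7.** *Let $G$ be a circle graph with exactly $W>0$ $\mu$-walks, and let $m=\sum_v\mu(v)$. In time polynomial in $m$ one can construct a signed permutation $\sigma$ of length $2m-1$ with*
$$\mathrm{sc}(\sigma)=W\prod_v\mu(v)!.$$
*Each scenario determines a $\mu$-walk in polynomial time, and each $\mu$-walk arises from $\prod_v\mu(v)!$ scenarios.*

*Proof.* Let $B=G+V$. Obtain a matrix $B'$, indexed by a set $V'$, by repeating the row and column of each $v$ exactly $\mu(v)$ times. Put $G'=B'+V'$.

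In $G'$, the copies of a looped vertex are looped and pairwise nonadjacent, and the copies of an unlooped vertex are unlooped and pairwise adjacent. Thus $G'$ is a circle graph: replace the two occurrences of $v$ by two lists of its copies, in opposite orders if $v$ is looped and in the same order otherwise.

Let $Z\subseteq V'$ contain $z_v$ copies of $v$, and let $O=\{v\mid z_v\text{ is odd}\}$. A principal submatrix of $B'$ containing two copies of a vertex is singular. Applying Proposition 1 twice, we get
$$
\det G'[Z]=\sum_{Z'\subseteq Z}\det B'[Z']
=\sum_{Y\subseteq V}\det B[Y]\prod_{v\in Y}z_v
=\sum_{Y\subseteq O}\det B[Y]=\det G[O].
$$
So an ordering of $V'$ is a pressing sequence iff replacing each copy by its original gives a $\mu$-walk. Now apply Lemma 3 to $G'$. ∎

**Example 8.** In the graph of Example 4, let $\mu(a)=\mu(b)=1$ and let $\mu(f)=M$ be even. The $\mu$-walks are $f^{j}ab\,f^{M-j}$ and $f^{j}ba\,f^{M-j}$ with $j$ even. We obtain a signed permutation with $(M+2)\,M!$ scenarios.

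## 5. Free Sets

From now on $V$ is partitioned into a set $S$ of *slow* vertices and a set $F$ of *fast* vertices, with $k=|F|\ge2$. The multiplicities on $S$ are fixed and have sum $s\ge1$. All fast vertices have the same even multiplicity $M$. We write $W(M)$ for the number of walks, and put
$$h=s+k,\qquad N(M)=\frac{(kM)!}{(M!)^k}.$$

The slow letters of a walk form its *slow word*. They divide the fast letters into $s+1$ possibly empty *slots*. The *base* of a slot is the odd set of the slow letters before it.

For $T\subseteq S$, let $D_T=\{Z\subseteq F\mid T\cup Z\text{ is feasible}\}$. We call $T$ *free* if $D_T$ contains all subsets of $F$, and we call a slot free if its base is. A symmetric matrix whose principal minors of orders one and two are all $1$ is the identity matrix $I$. So, by (1),
$$
T\text{ is free}\iff T\text{ is feasible and }(G*T)[F]=I. \tag{2}
$$
In particular, freeness can be tested in polynomial time.

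We view the subsets of $F$ as the vertices of the $k$-dimensional cube. Let $Q_T$ be the real adjacency matrix of the cube with all rows and columns outside $D_T$ replaced by zero.

**Lemma 9.** *If $T$ is not free, then the operator norm of $Q_T$ is at most $k\,e^{-2/k^3}$.*

*Proof.* Let $Z\in D_T$ and $G'=G*(T\cup Z)$. By Tucker's identity [5, Proposition 1], $\det G'[Z']=\det G[T\cup(Z\triangle Z')]$ for all $Z'\subseteq F$. Hence $G'[F]\ne I$, and so $G'[F]$ has an infeasible set of size at most two. Thus every vertex of the cube is within distance two of a vertex outside $D_T$. A ball of radius two has $1+k+\binom k2\le k^2$ vertices, so $|D_T|\le(1-k^{-2})2^k$.

The norm of $Q_T$ is its largest eigenvalue. The cube has eigenvalue $k$ on the constant vectors, and its other eigenvalues are at most $k-2$. If $x$ is a unit vector supported on $D_T$, then by Cauchy–Schwarz its projection on the constant vectors has squared length at most $1-k^{-2}$. Therefore $x^TQ_Tx\le k-2k^{-2}\le ke^{-2/k^3}$. ∎

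**Lemma 10.** *The number of walks that have at least $R$ letters in slots that are not free is at most $(hM)^h\,e^{-2R/k^3}N(M)$.*

*Proof.* There are at most $s!\binom{kM+s}{s}\le(hM)^s$ choices for the slow word and the lengths $\ell_0,\dots,\ell_s$ of the slots. Fix these, and let $T_0,\dots,T_s$ be the bases. The number of walks is then at most the $(\varnothing,\varnothing)$ entry of $Q_{T_0}^{\ell_0}\cdots Q_{T_s}^{\ell_s}$. Every $Q_T$ has norm at most $k$, so by Lemma 9 this entry is at most $k^{kM}e^{-2R/k^3}$. Finally, $k^{kM}$ is a sum of at most $(hM)^k$ multinomial coefficients, of which $N(M)$ is the largest. ∎

## 6. Approximate Counting and Sampling

We now show that the existence of a free set is NP-hard to decide, and that the number of scenarios detects it.

**Proposition 11** ([10]). *Given subsets $X_1,\dots,X_m$ of $\{1,\dots,k\}$ and a permutation $\pi$ of this set, it is NP-complete to decide whether $\pi=\pi_1\cdots\pi_m$, where each $\pi_i$ fixes all points outside $X_i$.*

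Every permutation of $X_i$ is a product of at most $|X_i|$ transpositions. So we may replace $X_i$ by $|X_i|$ copies of the list of all its transpositions. Hence the following problem is NP-hard: given a sequence of transpositions and a permutation $\pi$, decide whether applying some subsequence, in order, yields $\pi$. We call such an instance *solvable*, and we assume that $k\ge 2$ and that the sequence is nonempty.

Given an instance, draw $k$ horizontal *wires*, directed from left to right. For each transposition $(i\,j)$ in turn, let wires $i$ and $j$ meet in a vertex, called a *switch*. Add a directed cycle $f_1,\dots,f_k$, called the *backbone*. Attach to $f_j$ the left end of wire $j$ and the right end of wire $\pi(j)$. Now every vertex has two incoming and two outgoing half-edges.

At $f_j$, the *closing* transition pairs wire with wire and backbone with backbone. The *merging* transition is the other pairing of incoming with outgoing half-edges.

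If the instance is solvable, we can choose transitions at the switches, respecting directions, so that the route starting on wire $j$ ends on wire $\pi(j)$ for every $j$. Together with the closing transitions they give $k+1$ circuits. Together with the merging transitions they give a directed Euler tour.

We can test in polynomial time whether some directed Euler tour uses all merging transitions, by splitting each $f_j$ accordingly and testing connectivity. If there is none, the instance is not solvable. So assume that $C$ is such a tour, and let $H$ be its simple circle graph.

Let $F=\{f_1,\dots,f_k\}$. Obtain the circle graph $G$ from $H+F$ by attaching a looped pendant vertex $p_v$ to each switch $v$. The slow vertices are the switches, with $\mu(v)=2$, and their pendant vertices, with $\mu(p_v)=4$.

**Lemma 12.** *The graph $G$ has a free set iff the instance is solvable. In that case it has a free set consisting of switches only.*

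*Proof.* Write $T\subseteq S$ as $Y\cup\{p_v\mid v\in X\}$, where $X$ and $Y$ are sets of switches. By Lemma 5,
$$\det G[T\cup Z]=\det(H+X+F)[Y\cup Z]\qquad\text{for all }Z\subseteq F.$$
Apply (2) to $H+X+F$, and recall that $+F$ commutes with $*Y$. We find that $T$ is free iff $Y$ is feasible in $H+X$ and $((H+X)*Y)[F]=0$. By (1) and Proposition 2, this holds iff $C(X,Y)$ has one circuit and $C(X,Y\cup F)$ has $k+1$ circuits.

These two partitions agree at the switches. The first uses the merging transitions and the second uses the closing transitions. A solution of the instance therefore gives a free set, and since its transitions respect directions we may take $X=\varnothing$.

Conversely, let $T$ be free. Every circuit of $C(X,Y\cup F)$ meets $F$, as otherwise it would be a circuit of $C(X,Y)$. One circuit is the backbone, so each of the other $k$ circuits uses the wire-to-wire pair at exactly one $f_j$. We thus obtain $k$ edge-disjoint trails in the wires, of which the $j$-th joins the left end of wire $j$ to the right end of wire $\pi(j)$.

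A vertical line that avoids the switches meets exactly $k$ wire edges, so each trail crosses it exactly once. Hence all trails run from left to right. The switches at which they change wires form a solution. ∎

The next lemma shows that the free set can be reached. We use the decomposition of a pivot on an edge into loop complementations and pivots on single vertices.

**Lemma 13.** *We have $W(M)>0$. If the instance is solvable, then $W(M)\ge N(M)$.*

*Proof.* The words $ff$ for $f\in F$, and $p_vp_v$ and $p_vvvp_v$ for a switch $v$, lead from the empty set back to it through feasible sets. A suitable concatenation of them is a walk.

Now let $Y$ be a free set of switches. If $Y'\subsetneq Y$ is feasible, then $(H*Y')[Y\setminus Y']$ is a nonsingular simple graph, so it has an edge $\{u,v\}$. Then $Y'\cup\{u,v\}$ is feasible. The word $p_u\,u\,v\,p_u$ leads from $Y'$ to this set. By Lemma 5 and Proposition 1, the three intermediate sets have determinants
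$$
\det H[Y'],\qquad \det H[Y'\cup\{u\}]+\det H[Y'],\qquad \det H[Y'\cup\{u,v\}]+\det H[Y'\cup\{v\}].
$$
All three equal $1$, as $H$ has no feasible set of odd size.

Repeating this gives a word $\alpha$ that leads from $\varnothing$ to $Y$ through feasible sets. Follow $\alpha$ by any of the $N(M)$ arrangements of the fast letters, and then by $\alpha$ read backwards. We are now at the empty set again. The remaining slow letters can be used up by words $p_vvvp_v$ and $p_vp_v$. ∎

**Theorem 14.** *Let $0<\varepsilon<1$ and $c>0$ be fixed, and let $n$ denote the length of the input $\sigma$.*

1. *It is NP-hard to approximate $\mathrm{sc}(\sigma)$ within a factor $\exp(n^{1-\varepsilon})$. In particular, there is no FPRAS unless NP = RP.*
2. *Unless NP = RP, no randomized polynomial-time algorithm has, for every $\sigma$, an output distribution within total variation distance $1-n^{-c}$ of the uniform distribution on the scenarios of $\sigma$.*

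*Proof.* Let $M=2h^a$, where the integer $a$ depends only on $\varepsilon$ and is so large that
$$2M/k^2-h\ln(hM)\ge3(2hM)^{1-\varepsilon}.$$
Apply Theorem 7 to $G$. This gives, in polynomial time, a signed permutation $\sigma$ of length $n\le2hM$. Let $K=N(M)\prod_v\mu(v)!$. By Lemma 10 with $R=kM$, at most $K\exp(-3n^{1-\varepsilon})$ scenarios have a walk without free slots.

If the instance is not solvable, then by Lemma 12 these are all the scenarios. If it is solvable, then $\mathrm{sc}(\sigma)\ge K$ by Lemma 13. An approximation within a factor $\exp(n^{1-\varepsilon})$ distinguishes the two cases. Since NP ⊆ BPP implies NP = RP, the first statement follows.

For the second statement, run the algorithm on $\sigma$ and accept if it returns a scenario whose walk has a free slot. By Lemma 12 we never accept an unsolvable instance. We accept a solvable one with probability at least $n^{-c}-\exp(-3n^{1-\varepsilon})$, which is at least $n^{-c}/2$ for large $n$. Polynomially many repetitions give an RP algorithm for an NP-hard problem. ∎

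## 7. Exact Counting

Theorem 14 shows that exact counting is NP-hard. To obtain #P-hardness we use a second graph, for which the leading coefficient of $W(M)/N(M)$ has a combinatorial meaning. We reduce from counting the linear extensions of incidence posets.

**Proposition 15** ([9]). *Given a simple graph $(U,E)$, it is #P-complete to count the orderings of $U\cup E$ in which every edge comes after both of its ends.*

Fix $(U,E)$ with $E\ne\varnothing$, and let $P=|U|+|E|$. For an ordering of $U\cup E$, let $c_e\in\{0,1,2\}$ be the number of ends of $e$ that come after $e$. Define
$$
\Phi(g)=\sum_{\text{orderings}}\ \prod_{e\in E}\frac{g(g+1)(g+2)}{g+c_e}.
$$
This is a polynomial of degree $2|E|$ with integer coefficients, and $2^{-|E|}\Phi(0)$ is the number in Proposition 15. So it suffices to compute $\Phi(g)$ for $g=1,\dots,2|E|+1$.

Fix such a $g$. For $i\in U$, let $w_i$ be a word that lists each edge at $i$ once. Concatenate the words
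$$b_i\,f_i\,b_i\,a_i\,w_i\,f_i\,a_i\qquad(i\in U).$$
For each $e\in E$, replace one of the two occurrences of $e$ by $p_{e,1}\cdots p_{e,g}\,e\,p_{e,g}\cdots p_{e,1}$. Let $G$ be the circle graph of the resulting word, with all vertices looped.

In $G$, the vertex $f_i$ is adjacent to $a_i$ and $b_i$. A vertex $e\in E$ is adjacent to $a_i$ and $f_i$ for both ends $i$ of $e$, and to its pendant vertices $p_{e,j}$. The only other adjacencies are between elements of $E$, and these will play no role.

The fast vertices are the $f_i$ and the $p_{e,j}$. The slow vertices have multiplicities $\mu(a_i)=\mu(b_i)=1$ and $\mu(e)=2$. Thus $k=|U|+g|E|$ and $s=2P$. A walk exists: first use the fast letters and the letters of $E$ in equal pairs, and then the $a_i$ and $b_i$.

We call a slow word *paired* if it is a concatenation of words of the form $a_ib_i$, $b_ia_i$ and $ee$. A paired word determines an ordering of $U\cup E$, and each ordering arises from $2^{|U|}$ paired words. Given the ordering, put $d_i=1$ for $i\in U$ and $d_e=g+c_e$ for $e\in E$.

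**Lemma 16.** *A slow word has at most $P+1$ free slots, with equality iff it is paired. In a paired word, let $T$ be the base of the slot inside the pair of $x\in U\cup E$. Then $D_T$ has $2^{k-1}$ elements and induces a $(k-d_x)$-regular subgraph of the cube.*

*Proof.* We first determine the free sets $T$. Suppose that $T$ is free and $T\cap E\neq\varnothing$. By Lemma 5, $\det(G+X)[T]=1$ for all $X\subseteq T\cap E$, so these determinants have sum $0$. By Proposition 1 their sum is $\det G[T\setminus E]$. This equals $1$, as the $a_i$ and $b_i$ are looped and pairwise nonadjacent. So free sets are disjoint from $E$.

If $T\cap E=\varnothing$ and $Z\subseteq F$, then $G[T\cup Z]$ is a disjoint union of looped isolated vertices and induced subgraphs of the paths $a_i,f_i,b_i$. By Example 4, $T$ is free iff it contains both or neither of $a_i$ and $b_i$ for each $i$. This proves the first statement. It also shows that inside the pair of $i\in U$ we have $D_T=\{Z\mid f_i\notin Z\}$, as required.

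Inside the pair of $e\in E$ we have $T=T_0\cup\{e\}$ with $T_0$ free, so $(G*T_0)[F]=I$. For an end $i$ of $e$, the pivot on $a_i$ removes the adjacency between $e$ and $f_i$. Hence the set $A$ of fast neighbours of $e$ in $G*T_0$ has $g+c_e=d_e$ elements. By (1),
$$\det G[T\cup Z]=(G*T_0)_{e,e}+|Z\cap A| \pmod 2.$$
So $D_T$ consists of the sets that meet $A$ with one prescribed parity, and the statement follows. ∎

Lemmas 10 and 16 suggest that $W(M)/N(M)$ grows like $M^P$, with a coefficient determined by $\Phi(g)$. The convergence is too slow to read off this coefficient from a single $M$ of polynomial size. The next lemma provides the regularity needed to extrapolate. Put
$$\gamma=\frac{2^{|E|}\,P!\,\bigl(g(g+1)(g+2)\bigr)^{|E|}}{k^{2P}},$$
and note that $\gamma\le h^{O(h)}$.

**Lemma 17.** *Let $R\ge h$ be even and let $\rho=(hR)^{-2}$. There is a rational function $\varphi$, without poles in the complex disc $|u|\le\rho$, such that*

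1. *$|\varphi(u)|\le R^{O(h^2)}$ in this disc;*
2. *for all even $M\ge1/\rho$,*
$$\left|\frac{W(M)}{N(M)M^P}-\varphi(1/M)\right|\le M^{O(h^2)}e^{-R/(8k^3)};$$
3. *$|\gamma\varphi(0)-\Phi(g)|\le h^{O(h)}e^{-R/k}$.*

*Proof.* Call a slot *long* if it has more than $R$ letters. For $M\ge1/\rho$ every walk has a long slot. By Lemma 10, the walks with a long slot that is not free contribute no more than the error allowed in statement 2. We classify the other walks by their *pattern*, which consists of:

- a slow word;
- the fast part of the odd set at each slow letter (at both ends of the walk the fast part is empty);
- a nonempty set of free slots, declared to be long;
- for each other slot, a word of at most $R$ fast letters that leads, through feasible sets only, from the set prescribed at its start to the set prescribed at its end.

The set of patterns does not depend on $M$. For a pattern, let $q\le P+1$ be the number of long slots, let $r_f$ be the number of letters $f$ in the other slots, and let $r=\sum_fr_f\le sR$. Then
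$$
\sum_{\text{patterns}}k^{-r}\le s!\,2^{ks}(R+2)^{s+1}\le R^{O(h^2)}. \tag{3}
$$

We count the walks with a given pattern. As the long slots are free, the pattern only prescribes the parity of each letter in each of them. These parities form a $q\times k$ matrix over $\mathbb F_2$ whose column sums are the $r_f$ modulo $2$. Its row sums prescribe the parities of the lengths of the long slots.

Let $t$ be $r$ plus the sum of the least admissible lengths of the long slots. Then $t$ is even and $t\le(s+1)(R+2)$. The lengths can be chosen in
$$\binom{(kM-t)/2+q-1}{q-1}$$
ways. The concatenation of the long slots is a word with $M-r_f$ letters $f$. The number of such words is $N(M)\prod_f(M)_{r_f}/(kM)_r$, where $(x)_j=x(x-1)\cdots(x-j+1)$.

We claim that, for fixed lengths, the fraction of these words with the prescribed parity matrix differs from $2^{-(q-1)(k-1)}$ by at most $sk^2e^{-R/(8k^2)}$.

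For each $j<q$, choose $R/2$ pairs of positions, each with one position in the $j$-th long slot and one in the next. We can choose all these pairs disjoint. Call a word *rich* if, for every $j<q$ and all distinct $f,f'\in F$, one of the pairs for $j$ carries $f$ and $f'$.

Exchanging the letters within pairs partitions the words into orbits and preserves richness. Within an orbit, each exchange adds a fixed matrix to the parity matrix. For a rich word these matrices span the space of matrices with zero row and column sums, which has dimension $(q-1)(k-1)$. So in an orbit of rich words the fraction is exactly $2^{-(q-1)(k-1)}$.

Now fix $j$, $f$ and $f'$, and reveal the pairs for $j$ one at a time in a uniformly random word. At least $M-(s+1)R\ge M/2$ copies of each letter remain unrevealed throughout. So each pair carries $f$ and $f'$ with conditional probability at least $1/(4k^2)$, and none does with probability at most $e^{-R/(8k^2)}$. A union bound proves the claim.

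Multiply the number of choices of lengths, the number of words and $2^{-(q-1)(k-1)}$. Divide by $N(M)M^P$, write $u=1/M$, and sum over the patterns. The result is
$$
\varphi(u)=\sum_{\text{patterns}}
\frac{k^{-r}\,u^{P+1-q}}{2^{(q-1)(k-1)}(q-1)!}\cdot
\frac{\prod_f\prod_{i=0}^{r_f-1}(1-iu)}{\prod_{i=0}^{r-1}(1-iu/k)}\cdot
\prod_{i=1}^{q-1}\Bigl(\frac{k-tu}{2}+iu\Bigr).
$$
For $|u|\le\rho$ we have $r^2|u|\le1$. So the middle fraction has a numerator of modulus at most $e^{1/2}$ and a denominator of modulus at least $1/2$. Each factor of the last product has modulus at most $k$. Together with (3) this gives statement 1. The same bounds and the claim give statement 2.

At $u=0$ only the patterns with $q=P+1$ contribute. By Lemma 16 their slow words are paired, and their short slots are those inside the pairs. For the slot inside the pair of $x$ there are $2^{k-1}$ choices of the starting set, and then $(k-d_x)^\ell$ words of length $\ell$. Hence
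$$
\varphi(0)=\frac{2^{|U|}(k/2)^P}{P!}\sum_{\text{orderings}}\ \prod_{x\in U\cup E}\ \sum_{\ell=0}^{R}\Bigl(1-\frac{d_x}{k}\Bigr)^{\ell}.
$$
Each inner sum is within $ke^{-R/k}$ of $k/d_x$. Replacing all of them by these limits turns $\gamma\varphi(0)$ into $\Phi(g)$. This gives statement 3. ∎

**Theorem 18.** *Computing $\mathrm{sc}(\sigma)$ is #P-complete.*

*Proof.* The length of a scenario can be computed in polynomial time [11], so the problem is in #P. By Theorem 7, an oracle for $\mathrm{sc}$ gives $W(M)$ in time polynomial in $h$ and $M$. It remains to compute $\Phi(g)$ from such values.

Let $J\ge h$ be an integer. Apply Lemma 17 with $R=2J^5$, and put $L=20/\rho$. The Lagrange weights for evaluation at $0$ from the nodes $1/(jL)$, $j=1,\dots,J$, are
$$\lambda_j=\frac{(-1)^{J-j}j^{J-1}}{(j-1)!\,(J-j)!}.$$
Thus $\sum_j\lambda_j\psi(1/(jL))=\psi(0)$ for every polynomial $\psi$ of degree less than $J$. Also $\sum_j|\lambda_j|\le(2J)^{J-1}/(J-1)!\le6^J$.

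Let $\psi$ be the Taylor polynomial of $\varphi$ at $0$ of degree $J-1$. All nodes have modulus at most $\rho/20$. By Cauchy's estimate and statement 1 of Lemma 17, $\varphi$ and $\psi$ differ by at most $R^{O(h^2)}20^{-J}$ at each node. As $R/(8k^3)\ge J^2/4$, statements 2 and 3 show that the rational number
$$\gamma\sum_{j=1}^J\lambda_j\frac{W(jL)}{N(jL)\,(jL)^P}$$
differs from $\Phi(g)$ by at most
$$J^{O(h^2)}\,6^J\bigl(20^{-J}+e^{-J^2/4}\bigr).$$
If $J$ is a sufficiently large constant multiple of $h^3$, this is less than $1/2$. As $\Phi(g)$ is an integer, we obtain it by rounding. All values $jL$ are polynomial in $h$, so the reduction runs in polynomial time. ∎

The permutations in both reductions come from Lemma 3. Hence the same proofs answer the question for graphs.

**Corollary 19.** *Counting the pressing sequences of a graph with $n$ vertices is #P-complete, and approximating their number within a factor $\exp(n^{1-\varepsilon})$ is NP-hard. Both statements hold for nonsingular circle graphs.*

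## 8. Discussion

We have shown that reversal scenarios are hard to count, exactly or approximately, and hard to sample. This holds already for permutations in which every reversal of every scenario creates two adjacencies of the target. The hurdles and fortresses of [11] therefore play no part in the difficulty. In the double cut-and-join model the $m$ steps of Lemma 3 can be taken in any order, so on these instances the hardness comes entirely from the requirement that every intermediate genome is a single chromosome.

Theorem 14 also limits the Markov chain approach. Unless NP = RP, no efficiently computable chain converges to the uniform distribution on scenarios in polynomial time for all inputs. This does not decide the pressing game conjecture [2], which concerns connectivity only, and it does not exclude rapid mixing on the permutations that arise in practice.

It remains open whether $\mathrm{sc}(\sigma)$ can be approximated in polynomial time within a factor $C^n$ for some constant $C$.
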